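\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tran}{\mathrm{Tran}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{On Symplectic Periods for Quasi-split Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and let $\U_{2n}$ be the associated quasi-split unitary group. We determine all representations of Arthur type of $\U_{2n}(F)$ that are distinguished by $\Sp_{2n}(F)$. An Arthur packet contains one exactly when all irreducible constituents of its Arthur $\SL_2$ have even dimension. The distinguished member is then unique, and it is the Langlands quotient attached to the parameter. This proves the conjecture of Dijols and Prasad over $p$-adic fields and extends it from $L$-packets to whole Arthur packets. We also show, without using endoscopy, that no tempered representation is distinguished and that symplectic models are unique.
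\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth representation $\pi$ of a $p$-adic group is called distinguished by a closed subgroup $H$ when
\[
\Hom_H(\pi,\C)\neq 0 .
\]
For the pair $(\GL_{2n},\Sp_{2n})$, Heumos and Rallis \cite{HR} proved that this space has dimension at most one for irreducible $\pi$. Offen and Sayag \cite{OS1,OS2} found the unitary representations for which it is non-zero. In particular, let
\begin{equation}\label{eq:psi}
\psi=\bigoplus_{i=1}^r\rho_i\boxtimes S_{a_i}\boxtimes S_{b_i}
\end{equation}
be an Arthur parameter, where $S_b$ is the irreducible $b$-dimensional representation of $\SL_2(\C)$ and the last factor is the Arthur $\SL_2$. Let $\tau_\psi$ be the corresponding product of Speh representations. Then $\tau_\psi$ has a symplectic model if and only if every $b_i$ is even. We call such a parameter \emph{even}.

The inner forms of this pair were taken up by Verma \cite{Ve}. The present paper concerns an outer form, which is not considered there. Let $E/F$ be a quadratic extension of non-Archimedean local fields of characteristic zero. Let $G_n=\U_{2n}(F)$ be the quasi-split unitary group and let $H_n=\Sp_{2n}(F)\subset G_n$. Dijols and Prasad \cite{DP} proposed the following.

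\begin{conjecture}[Dijols--Prasad]
The $L$-packet of $G_n$ associated with an Arthur parameter has an $H_n$-distinguished member if and only if its stable base change to $\GL_{2n}(E)$ is distinguished by $\Sp_{2n}(E)$.
\end{conjecture}

They proved that supercuspidal representations are never distinguished, and they treated $n=2$ by the theta correspondence. The conjecture predicts that no tempered representation is distinguished. Mitra and Offen \cite{MO} verified this for a large family, described in terms of the M\oe glin--Tadi\'c classification. They also studied $L$-packets whose base change is a ladder representation, and showed that the equivalence fails for some $L$-packets that are not of Arthur type. To our knowledge the conjecture, including its tempered case, has remained open.

Our first two results do not depend on the endoscopic classification.

\begin{theorem}\label{thm:unique}
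For every irreducible smooth representation $\pi$ of $G_n$ we have $\dim\Hom_{H_n}(\pi,\C)\le 1$.
\end{theorem}

\begin{theorem}\label{thm:tempered}
For $n\ge1$, no irreducible tempered representation of $G_n$ is distinguished by $H_n$.
\end{theorem}

For an Arthur parameter $\psi$ of $G_n$, let $\Pi_\psi$ be the Arthur packet constructed by Mok \cite{Mok}. If $\psi$ is even, the associated $L$-packet consists of a single representation $\pi_\psi$. Here is the main theorem.

\begin{theorem}\label{thm:main}
A representation $\pi\in\Pi_\psi$ is distinguished by $H_n$ if and only if $\psi$ is even and $\pi=\pi_\psi$.
\end{theorem}

\begin{corollary}\label{cor:DP}
The Dijols--Prasad conjecture holds for all $n$ over every non-Archimedean local field of characteristic zero.
\end{corollary}

Our method has parallels in \cite{Ve}. There, a distinguished representation of a form of $\GL_{2n}$ is transferred to the general linear group, and the obstruction to distinction is read from the parity of the Speh representations in the transfer. In rank two, invariant forms are constructed from the exact sequence given by an open and a closed orbit, once an $\mathrm{Ext}$ group is known to vanish. We work with local endoscopic transfer rather than the global Jacquet--Langlands transfer, and we use a two-orbit argument in every rank by iterating it along the Klingen parabolic. The resulting filtration is modelled on \cite{BZ2} and was used in \cite{DP} to exclude supercuspidal representations. Theorem \ref{thm:unique} is proved by Verma's Galois cohomology argument, with no new idea.

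We add two things to these methods. First, keeping track of a one-dimensional torus through the filtration gives an exact equation for the exponents of a distinguished representation. Second, a Fourier transform shows when a form invariant under the Klingen parabolic of $H_n$ is invariant under all of $H_n$. These tools prove existence when the $a_i$ are large and far apart. We reach the general case by lowering the $a_i$ with Jacquet functors. This last device, like the use of transfer to control Jacquet modules of packets, is borrowed from M\oe glin's work on Arthur packets (see \cite{Moe}).

Section 2 fixes notation and lists the results we quote. Theorem \ref{thm:unique} is proved in Section 3. Section 4 contains the Mackey theory and the proof of Theorem \ref{thm:tempered}. Section 5 proves the necessity in Theorem \ref{thm:main}. In Section 6 we construct invariant forms when the $a_i$ are far apart, and in Section 7 we finish the proof.

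\section{Notation and Definitions}

\subsection{Groups and representations}
Let $W$ be a symplectic space over $F$ with symplectic basis $e_1,\dots,e_n,f_1,\dots,f_n$. Extend its form $\langle\ ,\ \rangle$ bilinearly to $V=W\otimes_FE$. Then $G_n$ is the isometry group of the skew-Hermitian form $(v,w)=\langle v,\bar w\rangle$, and $H_n=\Sp(W)$ is the fixed group of the involution $\theta(g)=\bar g$. For $m\le n$ let $W_m$ be the span of the $e_i,f_i$ with $i>n-m$. This gives embeddings $G_m\subset G_n$ and $H_m\subset H_n$. For representations of $G_m$, ``distinguished'' means $H_m$-distinguished. The representation $1$ of the trivial group $G_0$ is distinguished.

The stabilizer $P_k$ of $Ee_1+\dots+Ee_k$ has Levi factor $\GL_k(E)\times G_{n-k}$ and modular character $\nu^{2n-k}$, where $\nu=|\det|_E$. We write $r_k$ for the normalized Jacquet functor along $P_k$, and $\times$ and $\rtimes$ for normalized induction. The notation $\pi'\le\pi$ means that $\pi'$ is an irreducible subquotient of $\pi$. The absolute value of $F$ is $|\cdot|$.

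For a representation $\Sigma$ of $\GL_k(E)$, let $\Sigma^*$ be the Galois conjugate of its contragredient. Suppose that $\Sigma$ has central character $\omega_\Sigma$ and cuspidal support $\{\rho_j\nu^{x_j}\}$, with $\rho_j$ a unitary representation of $\GL_{d_j}(E)$ and $x_j$ real. Put
\[
e(\Sigma)=\sum_j d_jx_j,\qquad y(\Sigma)=k-2e(\Sigma)=\sum_jd_j(1-2x_j).
\]
Both are additive in products, and $|\omega_\Sigma(z)|=|z|^{2e(\Sigma)}$ for $z\in F^\times$.

Let $\gamma$ be the conjugate-linear map of $V$ with $\gamma e_i=e_i$ and $\gamma f_i=-f_i$. It normalizes $G_n$ and $H_n$. By \cite[Chapter 4]{MVW}, conjugation by $\gamma$ takes each irreducible representation of $G_n$ to its contragredient. Composing it with the contragredient functor shows that, for irreducible $\pi$, $\Sigma$ and $\pi'$,
\begin{equation}\label{eq:MVW}
\pi\hookrightarrow\Sigma\rtimes\pi'\quad\Longrightarrow\quad \Sigma^*\rtimes\pi'\twoheadrightarrow\pi .
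\end{equation}

\subsection{Speh representations}
Let $\rho$ be a unitary supercuspidal representation of $\GL_d(E)$.

\begin{definition}
The rectangle $R(\rho,a,b)$ has $b$ rows and $a$ columns. Its cell in row $p$ and column $s$ carries the label $\rho\nu^{(a-b)/2+p-s}$. A diagram is a set of cells that is closed under moving up and moving left. A skew diagram is the difference $\lambda/\mu$ of two diagrams $\mu\subset\lambda$.
\end{definition}

Each row of a skew diagram $S$ is a segment, so it defines an essentially square-integrable representation. Let $L(S)$ be the unique irreducible subrepresentation of the product of these, taken from top to bottom. For the whole rectangle this is the Speh representation with parameter $\rho\boxtimes S_a\boxtimes S_b$. If $S$ consists of the first $l$ cells of row $p$, then
\begin{equation}\label{eq:row}
y(L(S))=d\,l\,(l-a+b-2p+2).
\end{equation}
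We write $\check S$ for the image of $S$ under the half-turn of the rectangle. The half-turn negates the exponents of the labels. We use the following facts.

\begin{enumerate}
\item[(G1)] The Jacquet module of $L(\lambda/\mu)$ along a maximal parabolic subgroup is the direct sum of the $L(\kappa/\mu)\otimes L(\lambda/\kappa)$, over the diagrams $\mu\subset\kappa\subset\lambda$ of the appropriate size \cite{KL}. In particular $L(\lambda/\mu)\hookrightarrow L(\kappa/\mu)\times L(\lambda/\kappa)$.
\item[(G2)] If a product of representations $L(S_i)$ has a generic subquotient, then no $S_i$ has two cells in one column. Indeed each $L(S_i)$ is generic, so no two of its rows are linked \cite[\S9]{Ze}.
\item[(G3)] Suppose that the $S_i$ are rectangular, and that any two of their bottom rows are nested or lie on different cuspidal lines. Then the product of the $L(S_i)$ is irreducible, and so independent of the order \cite{Ta}.
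\item[(G4)] The product of a supercuspidal $\rho'$ with an irreducible $\Sigma$ is irreducible if $\{\rho'\}$ is linked to no segment in the Langlands data of $\Sigma$. This follows from \cite[\S8]{Ze} by the Zelevinsky involution.
\item[(G5)] Every non-zero subrepresentation of a standard module of $\GL_k(E)$ has a non-zero Whittaker functional \cite{JS}.
\end{enumerate}

\subsection{Arthur packets}
Through stable base change, an Arthur parameter of $G_n$ is a $2n$-dimensional conjugate-symplectic representation \eqref{eq:psi} of $W_E\times\SL_2(\C)\times\SL_2(\C)$ that is bounded on the Weil group $W_E$. We identify $\rho_i$ with a unitary supercuspidal representation of $\GL_{d_i}(E)$ and put $R_i=R(\rho_i,a_i,b_i)$. Thus
\[
2n=\sum_i d_ia_ib_i,\qquad \tau_\psi=L(R_1)\times\dots\times L(R_r).
\]
The irreducible representation $\tau_\psi$ is the base change of the $L$-packet associated with $\psi$. We say that $\psi$ has \emph{good parity} if each summand in \eqref{eq:psi} is conjugate-symplectic. If all $b_i\ge2$, let $\psi^-$ be the parameter obtained by replacing every $b_i$ by $b_i-2$.

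Write $\psi=\psi_e\oplus\psi_o$, where $\psi_e$ collects the summands with $b_i$ even. Both parts have even dimension, say $2n_e$ and $2n_o$. From \cite[Theorems 2.5.1 and 3.2.1, \S3.4, Proposition 8.4.1]{Mok} we use the following.

\begin{enumerate}
\item[(A1)] There is a stable virtual character $\Theta_\psi$ of $G_n$ whose twisted transfer $T(\Theta_\psi)$ to $\GL_{2n}(E)$ is the twisted character of $\tau_\psi$. The map $T$ is injective on stable virtual characters, since every strongly regular stable class in $G_n$ is a norm.
\item[(A2)] The sum of the members of the finite multiset $\Pi_\psi$ is the endoscopic transfer $\Tran(\Theta_{\psi_e}\otimes\Theta_{\psi_o})$ from $G_{n_e}\times G_{n_o}$. This is the character identity at $s=s_\psi$, where all signs are $+1$.
\item[(A3)] The $L$-packet associated with $\psi$ is contained in $\Pi_\psi$.
\item[(A4)] If $\psi=\psi_1\oplus\psi_0\oplus\psi_1^*$ and $\pi_0\in\Pi_{\psi_0}$, then every irreducible constituent of $\tau_{\psi_1}\rtimes\pi_0$ lies in $\Pi_\psi$.
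\end{enumerate}
For the results that were taken as hypotheses in \cite{Mok}, see \cite{AGIKMS} and \cite{HD}.

Now let $\psi$ be even. Let $R_i^{\mathrm{up}}$ consist of the first $b_i/2$ rows of $R_i$, and put
\[
\Lambda_\psi=L(R_1^{\mathrm{up}})\times\dots\times L(R_r^{\mathrm{up}}).
\]
The bottom rows of the $R_i^{\mathrm{up}}$ all have centre $-1/2$, so $\Lambda_\psi$ is irreducible by (G3). All its rows have negative centre. By the Langlands classification, $\Lambda_\psi\rtimes1$ has a unique irreducible subrepresentation. This is $\pi_\psi$.

\section{Uniqueness of symplectic models}

The argument is that of \cite[\S3]{Ve}. Put $\sigma(g)=\theta(g)^{-1}$, and let $\mathbf H$ be the algebraic group underlying $H_n$.

\begin{proposition}\label{prop:cosets}
For every $g\in G_n$ we have $\sigma(g)\in H_ngH_n$.
\end{proposition}

\begin{proof}
Over $\bar F$ our pair becomes $(\GL_{2n},\Sp_{2n})$ and $\sigma$ becomes the symplectic adjoint. By \cite[\S2.2]{HR}, the $F$-variety
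\[
\{(h_1,h_2)\in\mathbf H\times\mathbf H:\ \sigma(g)=h_1gh_2\}
\]
has a point over $\bar F$. It is therefore a torsor under $\mathbf S=\mathbf H\cap g\mathbf Hg^{-1}$. Over $\bar F$, the group $\mathbf S$ is an extension of a product of symplectic groups by a unipotent group; this is Klyachko's theorem, recalled in \cite[\S3]{Ve}. So the quotient of $\mathbf S$ by its unipotent radical is semisimple and simply connected, and it has trivial $H^1$ by Kneser's theorem \cite{Kn}. Unipotent groups also have trivial $H^1$. Hence $H^1(F,\mathbf S)$ is trivial and the torsor has an $F$-point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Proposition \ref{prop:cosets} and \cite[6.13, 6.15]{BZ1}, every $H_n$-bi-invariant distribution on $G_n$ is fixed by $\sigma$. The Gelfand--Kazhdan lemma \cite[\S4]{Pr} then gives
\[
\dim\Hom_{H_n}(\pi,\C)\cdot\dim\Hom_{H_n}(\pi^\vee,\C)\le1 .
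\]
The two factors are equal, because $\gamma$ normalizes $H_n$ and takes $\pi$ to $\pi^\vee$.
\end{proof}

\section{Local theory}

\subsection{Mackey theory for the Klingen parabolic}
Let $n\ge1$ and let $Q\subset H_n$ be the stabilizer of $Fe_1$. We view a character $\chi$ of $F^\times$ as a character of $Q$ through the action of $Q$ on this line. For a representation $\Sigma$ of $\GL_k(E)$ with a central character, put
\[
\chi_\Sigma=\omega_\Sigma|_{F^\times}\cdot|\cdot|^{2n-k},\qquad\text{so that}\qquad |\chi_\Sigma|=|\cdot|^{2n-y(\Sigma)} .
\]

\begin{proposition}\label{prop:klingen}
Let $\pi$ be an irreducible representation of $G_n$.
\begin{enumerate}
\item If $\Hom_Q(\pi,\chi)\ne0$, then there are $k\ge1$ and $\Sigma\otimes\pi'\le r_k(\pi)$ with $\Sigma$ generic, $\chi_\Sigma=\chi$ and $\pi'$ distinguished.
\item Suppose that for some $k\ge1$ the module $r_k(\pi)$ has a quotient $\Sigma\otimes\pi'$, where $\pi'$ is distinguished and $\Sigma$, possibly reducible, has a central character and a non-zero Whittaker functional. Suppose also that $\chi_{\Sigma'}\neq\chi_\Sigma$ whenever $\Sigma'\otimes\pi''\le r_j(\pi)$ with $1\le j<k$ and $\Sigma'$ generic. Then $\Hom_Q(\pi,\chi_\Sigma)\ne0$.
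\end{enumerate}
\end{proposition}

\begin{proof}
For $1\le j\le n$, let $J_j=G_{n-j}\ltimes U_j$ be the stabilizer of $e_j$ in $G_{n-j+1}$. Here $U_j$ is a Heisenberg group, and $U_j^\theta$ contains its centre. Let $A_j\cong F^\times$ be the group of $F$-scalars in the Levi factor $\GL_j(E)$ of $P_j$. Then $Q=A_1J_1^\theta$.

Fix a non-trivial character $\eta$ of $E/F$. For $w\in W_{n-j}$ and $u\in U_j$, write $uw=w+c(u,w)e_j$ and put $\eta_w(u)=\eta(c(u,w))$. The map $w\mapsto\eta_w$ identifies $W_{n-j}$ with the dual of $U_j/U_j^\theta$. For $j<n$ the group $A_j\times H_{n-j}$ has two orbits on this dual: the point $0$ and its complement. The stabilizer of $e_{j+1}$ is $A_{j+1}J_{j+1}^\theta$.

Using unnormalized coinvariants, define
\[
\xi_1=\pi,\qquad \xi_{j+1}=(\xi_j)_{U_j,\eta_{e_{j+1}}}\quad(j<n),\qquad \zeta_j=(\xi_j)_{U_j}.
\]
Then $\xi_j$ is a representation of $A_jJ_j$. The space $\zeta_j$ is obtained from the unnormalized Jacquet module of $\pi$ along $P_j$ by taking Whittaker coinvariants for $\GL_j(E)$. So it has a finite filtration with one piece $\pi'$ for each composition factor $\Sigma\otimes\pi'$ of $r_j(\pi)$ with $\Sigma$ generic. On this piece $A_j$ acts by $\omega_\Sigma|\cdot|^{j(2n-j)}$.

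The two orbits give an exact sequence of $A_j\times H_{n-j}$-modules
\begin{equation}\label{eq:twoorbits}
0\to\mathrm{ind}_{A_{j+1}J_{j+1}^\theta}^{A_j\times H_{n-j}}\xi_{j+1}\to(\xi_j)_{U_j^\theta}\to\zeta_j\to0 .
\end{equation}
The induction is compact and unnormalized, and the first term is absent for $j=n$. The modular character of $A_{j+1}J^\theta_{j+1}$ is $|\cdot|^{2(n-j)}$ on $A_{j+1}$. Put $\chi_j=\chi|\cdot|^{(j-1)(2n-j)}$, so that $\chi_1=\chi$ and $\chi_{j+1}=\chi_j|\cdot|^{2(n-j)}$. Consider the smooth homology groups
\[
X^j_*=\mathrm H_*(A_jJ_j^\theta,\ \xi_j\otimes\chi_j^{-1}),\qquad
Y^j_*=\mathrm H_*(A_j\times H_{n-j},\ \zeta_j\otimes\chi_j^{-1}),
\]
and put $X_*^{n+1}=0$. Coinvariants under $U_j^\theta$ are exact, so \eqref{eq:twoorbits} and Shapiro's lemma give exact sequences
\begin{equation}\label{eq:les}
Y^j_1\to X_0^{j+1}\to X_0^j\to Y_0^j\to0 .
\end{equation}
The dual of $X_0^1$ is $\Hom_Q(\pi,\chi)$. On the piece of $\zeta_j\otimes\chi_j^{-1}$ attached to $\Sigma\otimes\pi'$, the central subgroup $A_j$ acts by $\chi_\Sigma\chi^{-1}$. That piece therefore has no homology in any degree unless $\chi_\Sigma=\chi$.

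If $X^1_0\ne0$, then $Y_0^k\ne0$ for some $k$ by \eqref{eq:les}. This proves (1). For (2), take $\chi=\chi_\Sigma$. Then $Y^j_*=0$ for $j<k$, so $X_0^1\cong X_0^k$. The latter surjects onto $Y_0^k$, which is non-zero by hypothesis.
\end{proof}

Taking $\chi=1$ in part (1) gives the equation on which the rest of the paper depends.

\begin{corollary}\label{cor:step}
Let $n\geq 1$ and let $\pi$ be an irreducible distinguished representation of $G_n$. There are $k\ge1$ and $\Sigma\otimes\pi'\le r_k(\pi)$ with $\Sigma$ generic, $\pi'$ distinguished and
\[
y(\Sigma)=2n .
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:tempered}]
In Corollary \ref{cor:step} we have $e(\Sigma)=k/2-n<0$. For tempered $\pi$, Casselman's criterion gives $e(\Sigma)\ge0$.
\end{proof}

The next result lets us pass from $Q$ to $H_n$.

\begin{proposition}\label{prop:fourier}
If $\Hom_Q(\pi,|\cdot|^{2n})=0$, then every $Q$-invariant linear form on $\pi$ is $H_n$-invariant.
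\end{proposition}

\begin{proof}
Let $\ell$ be $Q$-invariant. For $v\in\pi$ define a function on $W\setminus\{0\}$ by $\phi_v(he_1)=\ell(h^{-1}v)$, for $h\in H_n$. It is locally constant and invariant under scalars. So it is bounded, and it defines a distribution on $W$. Let $\hat\phi_v$ be its Fourier transform with respect to the symplectic form. The map $v\mapsto\hat\phi_v$ is $H_n$-equivariant.

The distribution $\hat\phi_v$ is fixed by an open subgroup of $H_n$. Hence its restriction to the orbit $W\setminus\{0\}$ is a locally constant function. This function satisfies $\hat\phi_v(zw)=|z|^{-2n}\hat\phi_v(w)$. Therefore $v\mapsto\hat\phi_v(e_1)$ belongs to $\Hom_Q(\pi,|\cdot|^{2n})$, and so it vanishes. By equivariance every $\hat\phi_v$ is supported at $0$. Thus every $\phi_v$ is constant, which says that $\ell$ is $H_n$-invariant.
\end{proof}

\subsection{Orbits on isotropic subspaces}
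We also need one case of the geometric lemma. The orbits for this pair are studied in general in \cite{MO}.

\begin{proposition}\label{prop:mackey}
Let $\Sigma$ and $\pi$ be irreducible representations of $\GL_k(E)$ and $G_{n-k}$, and suppose that $\Sigma\rtimes\pi$ is distinguished. Then there are a decomposition $k=k_1+k_2+k_3$, an irreducible subquotient $\Sigma_1\otimes\Sigma_2\otimes\Sigma_3$ of the corresponding Jacquet module of $\Sigma$, and an irreducible distinguished $\pi'$, such that
\[
e(\Sigma_1)=k_1/2\qquad\text{and}\qquad \nu\Sigma_2^*\otimes\pi'\le r_{k_2}(\pi).
\]
\end{proposition}

\begin{proof}
Let $X\subset V$ be an isotropic subspace of dimension $k$. Let $P$ be the stabilizer of the isotropic flag
\[
X_1=X\cap\bar X\ \subset\ X_2=X\cap\bar X^\perp\ \subset\ X\ \subset\ X+\bar X_2 .
\]
Write $V_1=X_1$, $X_2=V_1\oplus V_2$, $X=X_2\oplus V_3$ and $V_4=\bar V_2$. Put $k_i=\dim V_i$. The space $V_3\oplus\bar V_3$ is non-degenerate and defined over $F$. Its orthogonal complement contains the isotropic subspace $V_1\oplus V_2\oplus V_4$, which is also defined over $F$. Choosing there a dual isotropic subspace defined over $F$, we obtain a $\theta$-stable Levi factor
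\[
M=\GL(V_1)\times\GL(V_2)\times\GL(V_3)\times\GL(V_4)\times G_{n-k-k_2}
\]
of $P$. Its fixed group is
\[
M^\theta=\GL_{k_1}(F)\times\GL_{k_2}(E)\times\Sp_{k_3}(E)\times H_{n-k-k_2},
\]
where $g\in\GL_{k_2}(E)$ acts as $(g,\bar g)$ on $V_2\oplus V_4$. By the geometric lemma for symmetric pairs \cite[\S4]{Of}, there is an $X$ for which the normalized Jacquet module of $\Sigma\otimes\pi$ to $M$ has a non-zero linear form transforming under $M^\theta$ by $\delta=\delta_{P^\theta}\delta_P^{-1/2}$.

To compute $\delta$, let $\mathfrak u$ and $\mathfrak u^-$ be the nilradicals for $P$ and its opposite. The summand $\mathfrak u\cap\theta\mathfrak u^-$ of $\mathfrak u$ is self-dual under $M^\theta$. So $\delta^2$ is the ratio of the moduli of $M^\theta$ on the $+1$ and $-1$ eigenspaces of $\theta$ in $\mathfrak u\cap\theta\mathfrak u$. After extending scalars to $E$, the Lie algebra of $G_n$ is $V\otimes V$, and $\theta$ exchanges the factors. Only the summands $V_i\otimes V_i$ lying in $\mathfrak u$ affect the ratio, and these have $i=1,2,4$. Since $\dim\mathrm{Sym}^2V_i-\dim\wedge^2V_i=k_i$, the value of $\delta$ at a scalar $z\in F^\times$ is $|z|^{k_1}$ in $\GL_{k_1}(F)$ and $|z|^{2k_2}$ in $\GL_{k_2}(E)$. As $\delta$ is positive, it equals $\nu$ on $\GL_{k_2}(E)$.

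Some irreducible subquotient $\Sigma_1\otimes\Sigma_2\otimes\Sigma_3\otimes\Sigma_4\otimes\pi'$ of the Jacquet module carries an $(M^\theta,\delta)$-equivariant form. For it we have $2e(\Sigma_1)=k_1$ and $\Sigma_4\cong\nu\Sigma_2^*$, and $\pi'$ is distinguished.
\end{proof}

\section{Transfer to the general linear group}

In this section we solve the equation of Corollary \ref{cor:step} for members of an Arthur packet. We do so by comparing their Jacquet modules with those of $\tau_\psi$.

\begin{lemma}\label{lem:transfer}
Let $\pi\in\Pi_\psi$, and let $\Sigma_1\otimes\dots\otimes\Sigma_t\otimes\pi'$ be an irreducible subquotient of a Jacquet module of $\pi$.
\begin{enumerate}
\item In each $R_i$ there are chains of diagrams
\[
\emptyset=\lambda_i^0\subset\dots\subset\lambda_i^t,\qquad \emptyset=\mu_i^0\subset\dots\subset\mu_i^t,
\]
with $\lambda_i^t\cap\check\mu_i^t=\emptyset$, such that for every $j$
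\[
\Sigma_j\le\prod_iL(\lambda_i^j/\lambda_i^{j-1}),\qquad
\Sigma_j^*\le\prod_iL(\check\mu_i^j\setminus\check\mu_i^{j-1}).
\]
Here $\prod$ denotes parabolic induction.
\item Let $\psi'=\bigoplus_i\rho_i\boxtimes S_{a_i'}\boxtimes S_{b_i'}$ be an Arthur parameter with $b_i'\equiv b_i \pmod 2$. Suppose that, for every system of chains as in (1) and every $i$, the labelled cells of $R_i$ outside $\lambda_i^t\cup\check\mu_i^t$ form $R(\rho_i,a_i',b_i')$. Then $\pi'\in\Pi_{\psi'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a Jacquet module of a stable virtual character $\Theta$ as $\sum_\Sigma\Sigma\otimes\Theta[\Sigma]$, where $\Sigma$ runs over the irreducible representations of the product of the general linear factors. The $\Theta[\Sigma]$ are stable. Twisted and ordinary transfer commute with Jacquet functors (\cite{Hi}, \cite[Appendix C]{Xu}). Up to non-zero constants that depend on normalizations, this means the following.
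\begin{itemize}
\item The twisted Jacquet module of $T(\Theta)$ is $\sum_\Sigma\Sigma\otimes T(\Theta[\Sigma])\otimes\Sigma^*$, where the factors of $\Sigma^*$ are taken in reverse order.
\item The Jacquet module of $\Tran(\Theta'\otimes\Theta'')$ is the sum of the terms
\[
(\Sigma'\times\Sigma'')\otimes\Tran(\Theta'[\Sigma']\otimes\Theta''[\Sigma'']).
\]
The sum includes all ways of dividing each general linear block between the two groups, and $\Sigma'\times\Sigma''$ is formed block by block.
\end{itemize}

The sum in (A2) has positive coefficients, so nothing cancels in its Jacquet modules. Hence there are $\Sigma',\Sigma''$ with $\Sigma_1\otimes\dots\otimes\Sigma_t\le\Sigma'\times\Sigma''$ such that $\pi'$ occurs in $\Tran(\Theta_{\psi_e}[\Sigma']\otimes\Theta_{\psi_o}[\Sigma''])$. By (A1), $T(\Theta_{\psi_e}[\Sigma'])$ is non-zero. It is a combination of the twisted characters of those $\tau$ for which $\Sigma'\otimes\tau\otimes\Sigma'^*$ is a subquotient of the Jacquet module of $\tau_{\psi_e}$. The same holds for $\psi_o$. Computing the Jacquet modules of $\tau_{\psi_e}$ and $\tau_{\psi_o}$ by (G1) and the geometric lemma of \cite{BZ2} gives (1).

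Under the hypothesis of (2), the only possible $\tau$ is $\tau_{\psi'_e}$. Since $T$ is injective, $\Theta_{\psi_e}[\Sigma']$ is a multiple of $\Theta_{\psi_e'}$. Likewise $\Theta_{\psi_o}[\Sigma'']$ is a multiple of $\Theta_{\psi_o'}$. Now (A2) for $\psi'$ gives $\pi'\in\Pi_{\psi'}$.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $\pi\in\Pi_\psi$ and $\Sigma\otimes\pi'\le r_k(\pi)$ with $\Sigma$ generic. Then $y(\Sigma)\le2n$. If equality holds, then $k=\sum_id_ia_i$, all $b_i\ge2$, and $\pi'\in\Pi_{\psi^-}$.
\end{lemma}

\begin{proof}
Take $\lambda_i,\mu_i$ as in Lemma \ref{lem:transfer}, with $t=1$. By (G2) they lie in the first row of $R_i$. If $\lambda_i$ has $l_i$ cells, then by \eqref{eq:row}
\[
y(\Sigma)=\sum_id_il_i(l_i-a_i+b_i)\le\sum_id_il_ib_i\le 2n .
\]
Equality forces $l_i=a_i$ for all $i$, so that $k=\sum_id_ia_i$. Counting cells shows that each $\check\mu_i$ is then the whole last row. The first and last rows must be disjoint, so $b_i\ge2$. The remaining cells form $R(\rho_i,a_i,b_i-2)$, and Lemma \ref{lem:transfer}(2) applies.
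\end{proof}

\begin{theorem}\label{thm:necessity}
If $\pi\in\Pi_\psi$ is distinguished, then $\psi$ is even and $\pi=\pi_\psi$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take $\Sigma\otimes\pi'$ as in Corollary \ref{cor:step}. By Lemma \ref{lem:bound}, all $b_i\ge2$ and $\pi'\in\Pi_{\psi^-}$. By induction $\psi^-$ is even and $\pi'=\pi_{\psi^-}$. So $\psi$ is even.

The cuspidal support of $\Sigma$ consists of the first rows of the $R_i$, and $\Lambda_{\psi^-}\le r_{n-k}(\pi')$. Hence $r_n(\pi)$ has a subquotient on which $e$ takes the value $e(\Sigma)+e(\Lambda_{\psi^-})=e(\Lambda_\psi)$. Decomposing $r_n(\pi)$ under the centre of $\GL_n(E)$, we find an irreducible quotient $\tau$ with $e(\tau)=e(\Lambda_\psi)$. By Lemma \ref{lem:transfer}, $\tau\le\prod_iL(\lambda_i)$ for some diagrams $\lambda_i$.

The first $l$ cells of row $p$ of $R_i$ contribute
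\[
d_i\,l\,\Bigl(\frac{a_i-b_i}2+p-\frac{l+1}2\Bigr)
\]
to $e$. This is strictly concave in $l$. It vanishes at $l=0$ and equals $d_ia_i(p-\frac{b_i+1}2)$ at $l=a_i$. So its only minimum on $[0,a_i]$ is at $l=a_i$ if $p\le b_i/2$, and at $l=0$ otherwise. The equality $e(\tau)=e(\Lambda_\psi)$ therefore forces $\lambda_i=R_i^{\mathrm{up}}$ for all $i$. Thus $\tau=\Lambda_\psi$. By Frobenius reciprocity $\pi\hookrightarrow\Lambda_\psi\rtimes1$, and so $\pi=\pi_\psi$.
\end{proof}

\section{Explicit examples of representations with symplectic period}

Throughout this section $\psi$ is even and of good parity. We first construct a $Q$-invariant form on $\pi_\psi$. We then show that it is $H_n$-invariant when the $a_i$ are far apart.

\begin{lemma}\label{lem:Qform}
If $n\ge 1$ and $\pi_{\psi^-}$ is distinguished, then $\Hom_Q(\pi_\psi,\C)\neq0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the product of the representations attached to the first rows of the $R_i$, ordered so that $\Delta$ is a standard module. It is a representation of $\GL_k(E)$ with $k=\sum_id_ia_i$. By (G3) we may move any factor of $\Lambda_\psi$ to the front, and by (G1) we may then split off its first row. The remaining product is again irreducible by (G3). Repeating this gives $\Lambda_\psi\hookrightarrow\Delta\times\Lambda_{\psi^-}$. So
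\[
I=\Delta\times\Lambda_{\psi^-}\rtimes1
\]
contains both $\pi_\psi$ and $I'=\Delta\rtimes\pi_{\psi^-}$.

We claim that $\pi_\psi\subset I'$. In the Grothendieck group, $r_n(I)$ is the sum of the $\tau_1\times\tau_2^*$, where $\tau_1\otimes\tau_2$ runs over the composition factors of the two-block Jacquet modules of $\Delta\times\Lambda_{\psi^-}$, empty blocks included. The support of $\tau_2$ is a union of terminal parts of rows with negative centre. So $e(\tau_2)<0$ unless the second block is empty. It follows that the part of $r_n(I)$ on which $e=e(\Lambda_\psi)$ is exactly $\Delta\times\Lambda_{\psi^-}$. All of this already occurs in $r_n(I')$. Since $\Lambda_\psi\le r_n(\pi_\psi)$, the representation $\pi_\psi$ is not a subquotient of $I/I'$. This proves the claim.

By Frobenius reciprocity, $r_k(\pi_\psi)$ has a quotient $\Sigma\otimes\pi_{\psi^-}$ with $0\ne\Sigma\subset\Delta$. By (G5), $\Sigma$ has a non-zero Whittaker functional. Each $\rho_i\boxtimes S_{a_i}$ is conjugate-orthogonal, so its determinant is trivial on $F^\times$. Hence $\chi_\Sigma$ is positive, and $\chi_\Sigma=1$ because $y(\Sigma)=2n$. By Lemma \ref{lem:bound}, a generic $\Sigma'$ occurring in $r_j(\pi_\psi)$ with $j<k$ has $y(\Sigma')<2n$, so $\chi_{\Sigma'}\ne1$. Now apply Proposition \ref{prop:klingen}(2).
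\end{proof}

\begin{definition}
We call $\psi$ spread out if there are integers $B\ge\max_ib_i$ and $D\ge\sum_id_i$ such that, with $a_{r+1}=0$,
\[
a_i\ge100D\,(B^2+a_{i+1}^2)\qquad(1\le i\le r).
\]
\end{definition}

If $\psi$ is spread out, so is $\psi^-$. The definition is used through the following elementary lemma.

\begin{lemma}\label{lem:arith}
Let $2\le h\le b\le B$ and $a\ge100B^2$ be integers. Let $c\in\{0,1,\dots,b\}\cup\{a-b\}$, and let $q,l$ be integers with $0\le q\le c\le l\le a$. Put
\[
\epsilon=(c-q)(a-h+2-c-q)-(a-l)(l+h).
\]
Then $|\epsilon|\le4a^2$, and either $|\epsilon|\ge a/3$ or $-4B^2\le\epsilon\le0$. If $\epsilon=0$, then $l=a$, and $q=c$ or $q=b-h+2$.
\end{lemma}

\begin{proof}
Write $\epsilon=uv-u'v'$, naming the four factors in order. Then $u,u'\ge0$, $v'>0$ and $u'+v'=a+h$. The bound $|\epsilon|\le4a^2$ is clear.

Suppose that $v\le0$. Then $c=a-b$, $v=b-h+2-q$, and $u+|v|=a-2b+h-2\ge a-2B$. So $uv$ is $0$ or at most $-(a-2B-1)$. Also $u'v'$ is $0$ or at least $a$. Hence either $\epsilon\le-a/3$, or $u'=uv=0$. In the second case $\epsilon=0$, and $l,q$ are as stated.

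Suppose that $v>0$. Then $q\le B$ and $w=\min(u,v)\le B$. Put $w'=\min(u',v')$, $S=u+v$ and $S'=u'+v'$. We have $S'-S=2h-2+2q\in[2,4B]$ and
\[
\epsilon=(w-w')(S'-w-w')-w(S'-S).
\]
If $w\ne w'$, then $|\epsilon|\ge a/2-B-4B^2\ge a/3$. If $w=w'$, then $-4B^2\le\epsilon\le0$. In this case $\epsilon=0$ only for $w=w'=0$, that is, for $q=c$ and $l=a$.
\end{proof}

\begin{proposition}\label{prop:vanish}
If $n\ge1$ and $\psi$ is spread out, then $\Hom_Q(\pi_\psi,|\cdot|^{2n})=0$.
\end{proposition}

\begin{proof}
We begin with an observation.
\begin{enumerate}
\item[$(*)$] Let $\epsilon_1,\dots,\epsilon_r$ be integers with $\sum_id_i\epsilon_i=0$. Suppose that for each $i$ we have $|\epsilon_i|\le4a_i^2$, and either $|\epsilon_i|\ge a_i/3$ or $-4B^2\le\epsilon_i\le0$. Then all $\epsilon_i$ vanish.
\end{enumerate}
Indeed, suppose that $i$ is the least index with $|\epsilon_i|\ge a_i/3$. The other terms of the sum have total size at most $4D(B^2+a_{i+1}^2)<a_i/3$, which is impossible. So all $\epsilon_i\le0$, and $(*)$ follows.

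Suppose that the proposition fails. Apply Proposition \ref{prop:klingen}(1) once, and then apply Corollary \ref{cor:step} repeatedly until $G_0$ is reached. We obtain a subquotient $\Sigma_0\otimes\dots\otimes\Sigma_t\otimes1$ of a Jacquet module of $\pi_\psi$. Each $\Sigma_j$ is a generic representation of some $\GL_{k_j}(E)$ with $k_j\ge1$, the $k_j$ have sum $n$, and
\begin{equation}\label{eq:chain}
y(\Sigma_0)=0,\qquad y(\Sigma_{j+1})=2(n-k_0-\dots-k_j)\quad(0\le j<t).
\end{equation}
Take chains as in Lemma \ref{lem:transfer}, now indexed so that $\lambda_i^j$ and $\mu_i^j$ account for $\Sigma_0,\dots,\Sigma_j$. By (G2), no step adds two cells to one column. The half-turn negates exponents, so $k_j$ and $y(\Sigma_j)$ are given by the same formulas in terms of the $\mu$'s as in terms of the $\lambda$'s. Every deduction below therefore applies to both families.

Put $m_i=b_i/2$. We prove the following statements by induction on $j\le t$.
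\begin{enumerate}
\item[(a)] If $j<m_i$, then $\lambda_i^j$ consists of $j$ full rows and $c$ further cells in the next row, where $c\in\{0,\dots,b_i\}\cup\{a_i-b_i\}$. Moreover $c>0$ if $\lambda_i^0\neq\emptyset$. The same holds for $\mu_i^j$.
\item[(b)] If $j\ge m_i$, then $\lambda_i^j=\mu_i^j=R_i^{\mathrm{up}}$ and $\lambda_i^0=\emptyset$.
\end{enumerate}

For $j=0$, the diagram $\lambda_i^0$ is a row of some length $l_i$. Put $\epsilon_i=l_i(l_i-a_i+b_i)$. Then $\sum_id_i\epsilon_i=0$ by \eqref{eq:row} and \eqref{eq:chain}. Each $\epsilon_i$ is zero or has absolute value at least $a_i-b_i-1$. By $(*)$ we get $l_i\in\{0,a_i-b_i\}$, which is (a).

Assume the statements for some $j<t$. Equation \eqref{eq:chain} says that $\sum_id_i\epsilon_i=0$, where now
\[
\epsilon_i=d_i^{-1}\,y\bigl(L(\lambda_i^{j+1}/\lambda_i^j)\bigr)-a_ib_i+2|\lambda_i^j| .
\]
If $j\ge m_i$, then $\lambda_i^j$ and $\check\mu_i^j$ fill $R_i$. Neither can grow, so $\epsilon_i=0$.

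Let $j<m_i$. Drop the index $i$ and put $h=b-2j$. The diagram $\lambda^{j+1}$ has $j$ full rows, followed by rows of lengths $l$ and $q$ with $q\le c\le l$. Put $g(x)=x(x-a+h)$. By \eqref{eq:row},
\begin{align*}
\epsilon&=\bigl(g(l)-g(c)\bigr)+\bigl(g(q)-2q\bigr)-(ah-2c)\\
&=(c-q)(a-h+2-c-q)-(a-l)(l+h).
\end{align*}
Lemma \ref{lem:arith} and $(*)$ give $\epsilon_i=0$ for all $i$. So $l=a$, and $q$ equals $c$ or $2j+2$. Note that $0<2j+2\le b$. This proves (a) when $j+1<m_i$.

If $j+1=m_i$, then both $\lambda_i^{j+1}$ and $\mu_i^{j+1}$ contain $R_i^{\mathrm{up}}$. Since $\lambda_i^{j+1}$ and $\check\mu_i^{j+1}$ are disjoint, $q=0$ for both. Hence $c=0$, and $\lambda_i^0=\emptyset$ by (a). This proves (b) and completes the induction.

Finally, $\sum_id_i|\lambda_i^t|=n=\sum_id_i|R_i^{\mathrm{up}}|$. By (a) and (b) this requires $t\ge m_i$ for every $i$. So every $\lambda_i^0$ is empty, contradicting $k_0\ge1$.
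\end{proof}

\begin{theorem}\label{thm:spread}
If $\psi$ is even, of good parity and spread out, then $\pi_\psi$ is distinguished.
\end{theorem}

\begin{proof}
This is trivial for $n=0$. For $n\ge1$, the representation $\pi_{\psi^-}$ is distinguished by induction. Lemma \ref{lem:Qform} gives a non-zero $Q$-invariant form on $\pi_\psi$. It is $H_n$-invariant by Propositions \ref{prop:fourier} and \ref{prop:vanish}.
\end{proof}

\section{The conjecture on distinction}

It remains to lower the $a_i$.

\begin{proposition}\label{prop:lower}
Let $\psi$ be even and of good parity, and single out one summand $\rho\boxtimes S_a\boxtimes S_b$. Suppose that every other summand satisfies
\begin{equation}\label{eq:separated}
a_i\le a\qquad\text{or}\qquad a_i-b_i>a+b+2 .
\end{equation}
Let $\psi^+$ be obtained from $\psi$ by replacing $a$ by $a+2$ in the chosen summand. If $\pi_{\psi^+}$ is distinguished, then so is $\pi_\psi$.
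\end{proposition}

\begin{proof}
Put $\alpha=(a-b)/2$ and $\beta=(a+b)/2$. Write $Z[x,x']$ for the representation attached to a column with labels $\rho\nu^x,\rho\nu^{x+1},\dots,\rho\nu^{x'}$. The first column of $R(\rho,a+2,b)$ gives $C=Z[\alpha+1,\beta]$. We use the following observation twice.
\begin{enumerate}
\item[$(**)$] Let $\lambda$ be a diagram in the rectangle of one of the other summands. If all its labels lie among $\rho\nu^{\alpha+1},\dots,\rho\nu^{\beta+1}$, then all its exponents are at most $\beta-2$.
\end{enumerate}
Indeed, if $\lambda$ is non-empty, its corner gives $\alpha+1\le(a_i-b_i)/2\le\beta+1$. So $a_i\le a$ by \eqref{eq:separated}. The largest exponent in $R_i$ is then $a_i-1-(a_i-b_i)/2\le a-2-\alpha=\beta-2$.

\smallskip\noindent\emph{Step 1. The support of $C$ occurs in a Jacquet module of $\pi_{\psi^+}$.}
Write $\Lambda_{\psi^+}=\Lambda_2\times O$ and $\Lambda_\psi=\Lambda_0\times O$, where $O$ is the product over the other summands. Let $\Lambda_1$ be attached to the upper half of $R(\rho,a+2,b)$ with its first column removed. By (G1),
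\[
\Lambda_2\hookrightarrow Z[\alpha+1,a/2]\times\Lambda_1,\qquad
\Lambda_1\hookrightarrow\Lambda_0\times Z[-\beta,-a/2-1].
\]
The bottom row of $\Lambda_1$ has exponents $[-a/2-1,a/2-1]$. The factors of $O$ on the same cuspidal line have bottom rows $[-a_i/2,a_i/2-1]$, with $a_i\le a$ or $a_i\ge a+2$. So $\Lambda_1\times O\cong O\times\Lambda_1$ by (G3). It follows that
\[
\pi_{\psi^+}\hookrightarrow Z[\alpha+1,a/2]\times\Lambda_\psi\times\rho\nu^{-\beta}\times\dots\times\rho\nu^{-a/2-1}\rtimes1 .
\]

Let $x\in\{a/2+1,\dots,\beta\}$. Since $x>1$, the representation $\rho\nu^{-x}\rtimes1$ is irreducible \cite{Go}, and so it is isomorphic to $\rho\nu^x\rtimes1$. The segment $\{\rho\nu^x\}$ is not linked to any of $\rho\nu^{-\beta},\dots,\rho\nu^{-a/2-1}$. Nor is it linked to a row of $\Lambda_\psi$: by \eqref{eq:separated}, a row on its cuspidal line either has all exponents at most $a/2-1$ or contains $\rho\nu^x$. Using (G4), we can therefore invert the last factor, move it to the left of $\Lambda_\psi$, and repeat. We get
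\begin{equation}\label{eq:embed}
\pi_{\psi^+}\hookrightarrow Z[\alpha+1,a/2]\times\rho\nu^{a/2+1}\times\dots\times\rho\nu^{\beta}\times\Lambda_\psi\rtimes1 .
\end{equation}

\smallskip\noindent\emph{Step 2. We have $\pi_{\psi^+}\hookrightarrow C\rtimes\pi_1$ for some $\pi_1\in\Pi_\psi$.}
Let $C$ be a representation of $\GL_k(E)$. By \eqref{eq:embed}, the direct summand of $r_k(\pi_{\psi^+})$ whose general linear part has the cuspidal support of $C$ is non-zero. Let $\Sigma\otimes\pi_1$ be an irreducible quotient of it, so that $\pi_{\psi^+}\hookrightarrow\Sigma\rtimes\pi_1$.

Take any diagrams as in Lemma \ref{lem:transfer}, applied to $\psi^+$. By $(**)$, the label $\rho\nu^\beta$ comes from $R(\rho,a+2,b)$. It occurs there only at the foot of the first column. So the diagram $\lambda$ in this rectangle is the first column, and all other $\lambda_i$ are empty. Hence $\Sigma=C$. As $\psi$ has good parity, $\rho_i^*\cong\rho_i$ for all $i$, and the same argument applies to the $\mu_i$. Removing the first and last columns of $R(\rho,a+2,b)$ leaves $R(\rho,a,b)$. By Lemma \ref{lem:transfer}(2), $\pi_1\in\Pi_\psi$.

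\smallskip\noindent\emph{Step 3. The representation $\pi_1$ is distinguished.}
By \eqref{eq:MVW}, $\pi_{\psi^+}$ is a quotient of $C^*\rtimes\pi_1$, which is therefore distinguished. Apply Proposition \ref{prop:mackey} with $C^*=Z[-\beta,-\alpha-1]$. By (G1), $\Sigma_1$ is an initial part of this column. The column has negative centre, so $e(\Sigma_1)=k_1/2$ forces $k_1=0$.

Suppose that $k_2>0$. Then $\Sigma_2$ is an initial part of the column, so $\nu\Sigma_2^*=Z[x,\beta+1]$ with $x\ge\alpha+2$. This representation occurs in $r_{k_2}(\pi_1)$. By Lemma \ref{lem:transfer}, its support is a union of diagrams in the rectangles of $\psi$. The diagram in $R(\rho,a,b)$ is empty, because the corner of that rectangle has exponent $\alpha$. By $(**)$, no other diagram contains $\rho\nu^{\beta+1}$. This is a contradiction.

So $k_2=0$ and $\pi_1$ is distinguished. By Theorem \ref{thm:necessity}, $\pi_1=\pi_\psi$.
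\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Theorem \ref{thm:necessity}, we must show that $\pi_\psi$ is distinguished when $\psi$ is even.

First let $\psi$ have good parity. Number the summands so that $a_1\ge\dots\ge a_r$. Choose integers $a_i'\ge a_i$ with $a_i'\equiv a_i\pmod2$ such that $\psi'=\bigoplus_i\rho_i\boxtimes S_{a_i'}\boxtimes S_{b_i}$ is spread out. This parameter is even and of good parity, so $\pi_{\psi'}$ is distinguished by Theorem \ref{thm:spread}. Lower $a_r'$ to $a_r$ in steps of two, then lower $a_{r-1}'$ to $a_{r-1}$, and so on. While the $j$-th summand is being lowered, those with $i>j$ satisfy the first condition in \eqref{eq:separated}, and those with $i<j$ satisfy the second. By Proposition \ref{prop:lower}, $\pi_\psi$ is distinguished.

In general write $\psi=\psi_1\oplus\psi_0\oplus\psi_1^*$ with $\psi_0$ of good parity, and put $k=\dim\psi_1$. Both $\psi_0$ and $\psi_1$ are even. So $\pi_{\psi_0}$ is distinguished, and $\tau_{\psi_1}$ is distinguished by $\Sp_k(E)$ by \cite{OS1}. Embed in $W$ the restriction of scalars of a $k$-dimensional symplectic space over $E$. Its span in $V$ is $X\oplus\bar X$, with $X$ isotropic of dimension $k$. The stabilizer $P$ of $X$ is opposite to $\theta(P)$, and the fixed group of $M=P\cap\theta(P)$ is $\Sp_k(E)\times H_{n-k}$.

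For such a parabolic subgroup, inducing an irreducible $M^\theta$-distinguished representation gives a distinguished representation. One takes the leading term of the rational family of open-orbit forms of Blanc and Delorme \cite{BD}; see \cite[\S7]{Of}. Thus $\tau_{\psi_1}\rtimes\pi_{\psi_0}$ has a distinguished irreducible constituent. It lies in $\Pi_\psi$ by (A4), and it equals $\pi_\psi$ by Theorem \ref{thm:necessity}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DP}]
By (A3) and Theorem \ref{thm:main}, the $L$-packet associated with $\psi$ has a distinguished member exactly when $\psi$ is even. Its base change is $\tau_\psi$. By \cite{OS1,OS2}, this is distinguished by $\Sp_{2n}(E)$ exactly when $\psi$ is even.
\end{proof}

\begin{remark}
Dijols and Prasad formulate their conjecture over any local field. Our proof uses Jacquet modules and Mok's packets, and it does not treat Archimedean fields or fields of positive characteristic. The classification of distinguished representations that are not of Arthur type also remains open. Propositions \ref{prop:klingen} and \ref{prop:fourier} apply to them, but the examples in \cite{MO} show that distinction of the base change is no longer a sufficient condition.
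\end{remark}

\end{document}
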